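# The Quasifree Minimizer of the One-Electron Pauli-Fierz Model: a Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bach, Breteaux and Tzaneteas showed that the energy of the one-electron Pauli-Fierz model, with cutoffs and at small coupling and momentum, has a unique quasifree minimizer. They also found its asymptotics and its Lagrange equations. We give a short proof that needs no Bogolubov transformations, no prior reduction to pure states and no multiplier rule. Writing the Schur complement of the generalized one-particle density matrix as $bb^*$ makes the problem unconstrained, with a nondegenerate minimum. Uniqueness then holds among mixed states as well, and the symmetry $b\mapsto-b$ forces the minimizer to be pure. One numerical constant in the original statement is corrected.

## I. Introduction

### I.1 The Hamiltonian

Let $S_{\sigma,\Lambda}=\{\vec k\in\mathbb R^3:\sigma\le|\vec k|\le\Lambda\}$, and let $\mathcal Z=L^2(S_{\sigma,\Lambda}\times\mathbb Z_2)$ be the one-photon space. At total momentum $\vec p\in\mathbb R^3$ and coupling $g\in\mathbb R$, the model is given on the boson Fock space over $\mathcal Z$ by

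$$
H_{g,\vec p}=\tfrac12\big(d\Gamma(\vec k)+a^*(\vec G)+a(\vec G)-\vec p\big)^2+d\Gamma(|\vec k|),\qquad \vec G(\vec k,\tau)=g\,|\vec k|^{-1/2}\vec\varepsilon_\tau(\vec k).
$$

The vectors $\vec\varepsilon_\pm(\vec k)$ are real, orthonormal and perpendicular to $\vec k$. Thus $\vec G$ is real and $\vec k\cdot\vec G=0$.

We write $f^*h$ for the scalar product of $\mathcal Z$. The trace class and the Hilbert-Schmidt class are $\mathcal L^1$ and $\mathcal L^2$, with norms $\|\cdot\|_1$ and $\|\cdot\|_2$. A bar denotes complex conjugation of functions and kernels, and $A^T=\bar A^*$. An object is *real* if it equals its conjugate. A dot sums over three components, as in $\vec k\cdot A\vec k=\sum_jk_jAk_j$. We put

$$
\omega=\tfrac12|\vec k|^2+|\vec k|,\qquad \mathcal L^2_s=\{\alpha\in\mathcal L^2:\alpha^T=\alpha\}.
$$

### I.2 Bogolubov-Hartree-Fock Energy

A quasifree state of finite photon number is described by its mean $f(k)=\langle a(k)\rangle$ and by the kernels

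$$
\gamma(k,k')=\langle\tilde a^*(k')\tilde a(k)\rangle,\qquad \alpha(k,k')=\langle\tilde a(k)\tilde a(k')\rangle,\qquad\text{where }\tilde a=a-f .
$$

These states correspond bijectively to the *admissible* triples, which are those with

$$
f\in\mathcal Z,\quad \gamma=\gamma^*\in\mathcal L^1,\quad\alpha\in\mathcal L^2_s,\qquad
\Gamma[\gamma,\alpha]:=\begin{pmatrix}\gamma&\alpha\\ \alpha^*&1+\bar\gamma\end{pmatrix}\ge0 .
$$

The state is pure if and only if $\gamma+\gamma^2=\alpha\alpha^*$. See [10] and [9, Theorem 1.6] for these standard facts. In Sections II–VI they serve only to interpret the result.

Set

$$
\vec\phi=\vec G+\vec kf,\qquad \vec u=\vec p-\mathrm{Tr}[\gamma\vec k]-f^*\vec kf-2\,\mathrm{Re}(f^*\vec G).\tag{I.1}
$$

The operator that is squared in $H_{g,\vec p}$ has mean $-\vec u$. Up to a constant, its $j$-th component is the sum of $\int k_j\tilde a^*\tilde a$ and $\tilde a^*(\phi_j)+\tilde a(\phi_j)$. By Wick's rule these two parts are uncorrelated, with variances

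$$
v_j=\mathrm{Tr}[k_j(1+\gamma)k_j\gamma]+\mathrm{Tr}[\alpha^*k_j\alpha k_j],\qquad
w_j=\phi_j^*(1+2\gamma)\phi_j+2\,\mathrm{Re}(\phi_j^*\alpha\bar\phi_j).
$$

The expectation of $H_{g,\vec p}$ is therefore

$$
\mathcal E_{g,\vec p}(f,\gamma,\alpha)=\tfrac12|\vec u|^2+\tfrac12\sum_{j=1}^3(v_j+w_j)+\mathrm{Tr}[|\vec k|\gamma]+f^*|\vec k|f .\tag{I.2}
$$

This is the functional derived in the section "Energy Functional" of [1]. It is a continuous real polynomial in all its variables. Its infimum over the admissible triples is denoted $E_{BHF}(g,\vec p,\sigma,\Lambda)$.

Let $\tilde S$ be the operator on $\mathcal L^2_s$ that multiplies kernels by

$$
s(\vec k,\vec k')=\omega(\vec k)+\omega(\vec k')+\vec k\cdot\vec k'=\tfrac12|\vec k+\vec k'|^2+|\vec k|+|\vec k'|\ \ge\ 2\sigma .\tag{I.3}
$$

We prove the main theorem of [1], where $\alpha$ is called $\tilde\alpha$.

**Theorem I.1 (Quasifree States).** *Let $0<\sigma<\Lambda<\infty$. There is $C>0$ such that, for $|g|,|\vec p|<C$, the functional $\mathcal E_{g,\vec p}$ has exactly one minimizer $(f,\gamma,\alpha)$ among all admissible triples. The minimizer is real. With $\kappa=(g,\vec p)$, it has the following properties.*

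1. *It is a smooth function of $\kappa$ with values in $\mathcal Z\times\mathcal L^1\times\mathcal L^2$.*

2. *It is pure, that is, $\gamma+\gamma^2=\alpha\alpha^*$, and*
$$
f=\omega^{-1}\vec p\cdot\vec G+\mathcal O(|\kappa|^3),\qquad \alpha=-\tilde S^{-1}(\vec G\cdot\vec G^*)+\mathcal O(|\kappa|^3).
$$

3. *Its energy is*
$$
E_{BHF}=\mathcal E_{g,\vec p}(0,0,0)-g^2|\vec p|^2C_{2,2}-g^4C_{4,0}+\mathcal O(|\kappa|^5),
$$
*where $C_{2,2}=\frac{16\pi}{3}\ln\frac{\Lambda+2}{\sigma+2}$ and $C_{4,0}=C_{4,0}(\sigma,\Lambda)>0$.*

4. *With $\vec\phi$ and $\vec u$ as in (I.1), define*
$$
M=\omega-\vec k\cdot\vec u+\vec k\cdot\gamma\vec k,\qquad
\lambda=\int_0^\infty e^{-t(\frac12+\gamma)}\big(M+\vec\phi\cdot\vec\phi^*\big)e^{-t(\frac12+\gamma)}\,dt .
$$
*Then*
$$
Mf=-\big(\vec k(\gamma+\tfrac12)-\vec u\big)\cdot\vec G-\vec k\cdot\alpha\vec\phi,\tag{I.4}
$$
$$
\vec k\cdot\alpha\vec k+\lambda\alpha+\alpha\lambda=-\vec\phi\cdot\vec\phi^* .\tag{I.5}
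$$

**Remark I.2.** The January 2013 version of [1] prints $2\pi^2-\frac{8\pi}3$ in place of $\frac{16\pi}3$. There, as here, $g^2|\vec p|^2C_{2,2}$ stands for $(\vec p\cdot\vec G)^*\omega^{-1}(\vec p\cdot\vec G)$. The discrepancy is a slip in evaluating this integral; see (V.1).

**Remark I.3.** The proof in [1] has four stages.

- It reduces the problem to pure states, using Bogolubov diagonalization and a coherent state resolution.
- It parametrizes pure states through the polar decomposition of symplectomorphisms.
- It combines convexity near the vacuum, coercivity and the implicit function theorem.
- It returns to $(\gamma,\alpha)$ and applies the multiplier rule in Banach spaces.

We keep the scheme of the third stage, and we take the formula for $\lambda$ from [1]. The other stages are replaced by the single equation (II.3), which parametrizes mixed and pure states together. Its ingredients are known: the Schur complement criterion appears in [9, Lemma 1.1], and squared slack variables are a standard device in optimization [7].

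The reduction to pure states was extended to semibounded Hamiltonians in [2]. Other parametrizations of pure states are used for this model in [3, 5]. Bounds on $E_{BHF}$ are the subject of the preprint [4], which we have not seen. We know of no proof of Theorem I.1 other than that of [1].

**Outline of the article.** Section II constructs the parametrization, and Section III gives two properties of the energy. Sections IV, V and VI treat the minimizer, its asymptotics and its Lagrange equations. The only analytic tool is the smooth implicit function theorem in Banach spaces [11]. Section VII is not needed for Theorem I.1. It gives short proofs of the other two theorems announced in the introduction of [1].

## II. Quasifree States near the Vacuum

Suppose that $1+\gamma$ is positive and invertible, and put

$$
c=\alpha(1+\bar\gamma)^{-1/2},\qquad \eta=\gamma-cc^* .
$$

The quadratic form of $\Gamma[\gamma,\alpha]$ at $(\varphi,\psi)$ equals $\varphi^*\eta\varphi+\|(1+\bar\gamma)^{1/2}\psi+c^*\varphi\|^2$. Hence

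$$
\Gamma[\gamma,\alpha]\ge0\iff\eta\ge0 .\tag{II.1}
$$

An admissible triple has $\gamma\ge0$, so (II.1) applies to it. Since $\|c\|_2^2+\mathrm{Tr}\,\eta=\mathrm{Tr}\,\gamma$, it satisfies

$$
\|\alpha\|_2^2+\mathrm{Tr}\,\eta\le(1+\|\gamma\|)\,\mathrm{Tr}\,\gamma .\tag{II.2}
$$

**Proposition II.1.** *There are $r>0$ and a smooth map $(\alpha,b)\mapsto\hat\gamma(\alpha,b)\in\mathcal L^1$, defined for $\alpha\in\mathcal L^2_s$ and $b\in\mathcal L^2$ with $\|\alpha\|_2^2+\|b\|_2^2<r^2$, with the following properties.*

(a) *Every triple $(f,\hat\gamma(\alpha,b),\alpha)$ is admissible.*

(b) *Every admissible triple with $2\,\mathrm{Tr}\,\gamma<r^2$ is of this form, with $\|\alpha\|_2^2+\|b\|_2^2\le2\,\mathrm{Tr}\,\gamma$.*

(c) *$\hat\gamma(\alpha,b)=\alpha\alpha^*+bb^*+\mathcal O(\|\alpha\|_2^4+\|b\|_2^4)$ in trace norm.*

(d) *$\hat\gamma(\alpha,-b)=\hat\gamma(\alpha,b)$ and $\hat\gamma(\bar\alpha,\bar b)=\overline{\hat\gamma(\alpha,b)}$.*

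(e) *$\gamma=\hat\gamma(\alpha,0)$ satisfies $\gamma+\gamma^2=\alpha\alpha^*$.*

*Proof.* Consider the equation

$$
\gamma-\alpha(1+\bar\gamma)^{-1}\alpha^*-bb^*=0\tag{II.3}
$$

in the real Banach space of self-adjoint trace-class operators. Its left side is smooth for $\|\gamma\|_1<1$, and its derivative in $\gamma$ at the origin is the identity. The implicit function theorem gives $0<r^2\le\delta\le\frac12$ such that, for $\|\alpha\|_2^2+\|b\|_2^2<r^2$, there is exactly one solution $\hat\gamma(\alpha,b)$ with $\|\gamma\|_1<\delta$. This solution is smooth in $(\alpha,b)$.

Equation (II.3) says that $\eta=bb^*$, so (a) follows from (II.1). For (b), take $b=\eta^{1/2}$ and use (II.2) and uniqueness. Uniqueness also gives (d).

For (c), equation (II.3) yields $\|\hat\gamma\|_1\le2\|\alpha\|_2^2+\|b\|_2^2$. Now insert $(1+\bar\gamma)^{-1}=1+\mathcal O(\|\gamma\|_1)$ into (II.3).

For (e), let $\theta(t)=\sqrt{t+1/4}-1/2$ and $\gamma=\theta(\alpha\alpha^*)$. Then $\gamma+\gamma^2=\alpha\alpha^*$ and $\|\gamma\|_1\le\|\alpha\|_2^2<\delta$. Since $\alpha$ is symmetric, $\bar\gamma=\theta(\alpha^*\alpha)$, and so $\alpha\bar\gamma=\gamma\alpha$. Therefore

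$$
\alpha(1+\bar\gamma)^{-1}\alpha^*=(1+\gamma)^{-1}\alpha\alpha^*=\gamma ,
$$

and $\gamma=\hat\gamma(\alpha,0)$ by uniqueness. ∎

## III. Energy Functional

Throughout Sections III–VI, the cutoffs $0<\sigma<\Lambda<\infty$ are fixed.

**Proposition III.1 (Coercivity).** *Every admissible triple satisfies*

$$
\mathcal E_\kappa(f,\gamma,\alpha)\ge\sigma\big(\|f\|^2+\mathrm{Tr}\,\gamma\big).
$$

*Proof.* It suffices to check that the variances in (I.2) are nonnegative. The number $w_j$ is the quadratic form of $\Gamma[\gamma,\alpha]$ at $(\phi_j,\bar\phi_j)$, so $w_j\ge0$.

For $v_j$, put $Z=(1+\gamma)^{1/2}k_jc$. The symmetry of $\alpha$ gives $\alpha=c(1+\bar\gamma)^{1/2}=(1+\gamma)^{1/2}c^T$. Using $cc^*\le\gamma$, we obtain

$$
\big|\mathrm{Tr}[\alpha^*k_j\alpha k_j]\big|=\big|\mathrm{Tr}[Z^*Z^T]\big|\le\|Z\|_2^2\le\mathrm{Tr}[k_j(1+\gamma)k_j\gamma].
$$

Hence $v_j\ge0$. ∎

Regard $X=\mathcal Z\oplus\mathcal L^2_s\oplus\mathcal L^2$ as a real Hilbert space, with scalar product $\langle\cdot,\cdot\rangle$ the real part of the usual one. For $y=(f,\alpha,b)\in X$ with $\|y\|<r$, define

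$$
F_\kappa(y)=\mathcal E_\kappa\big(f,\hat\gamma(\alpha,b),\alpha\big).
$$

This is a smooth function of $(\kappa,y)$.

**Proposition III.2 (Expansion at the Vacuum).** *As $(\kappa,y)\to0$,*

$$
F_\kappa(y)=F_\kappa(0)+\langle\ell_\kappa,y\rangle+\tfrac12\langle y,Ly\rangle+\mathcal O\big(|\kappa|\|y\|^2+\|y\|^3\big),\tag{III.1}
$$

*where $F_\kappa(0)=\frac12(|\vec p|^2+\|\vec G\|^2)$ and*

$$
\ell_\kappa=(-2\vec p\cdot\vec G,\ \vec G\cdot\vec G^*,\ 0),\qquad L(f,\alpha,b)=(2\omega f,\ \tilde S\alpha,\ 2\omega b).
$$

*In particular $\nabla F_\kappa(0)=\ell_\kappa$ and $\nabla^2F_0(0)=L\ge2\sigma$.*

*Proof.* We have $\vec G=\mathcal O(|\kappa|)$ and $\hat\gamma=\mathcal O(\|y\|^2)$. Modulo the error term in (III.1),

$$
\begin{aligned}
|\vec u|^2&\equiv|\vec p|^2-4\,\mathrm{Re}(f^*\,\vec p\cdot\vec G),\\
\textstyle\sum_jv_j&\equiv\mathrm{Tr}[|\vec k|^2\hat\gamma]+\mathrm{Tr}[\alpha^*\vec k\cdot\alpha\vec k],\\
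\textstyle\sum_jw_j&\equiv\|\vec G\|^2+f^*|\vec k|^2f+2\,\mathrm{Re}\,\mathrm{Tr}[\alpha^*\vec G\cdot\vec G^*].
\end{aligned}
$$

The last line uses $\vec k\cdot\vec G=0$. By (I.2) and Proposition II.1(c), the quadratic part is

$$
f^*\omega f+\mathrm{Tr}[\omega(\alpha\alpha^*+bb^*)]+\tfrac12\mathrm{Tr}[\alpha^*\vec k\cdot\alpha\vec k].
$$

Since the kernel of $\alpha$ is symmetric, this equals $\frac12\langle y,Ly\rangle$. The bound $L\ge2\sigma$ follows from $\omega\ge\sigma$ and (I.3). ∎

## IV. The Minimizer over all Quasifree States

*Proof of Theorem I.1: existence, uniqueness, smoothness, purity and reality.*

By Proposition III.2 and continuity, there are $0<R\le r$ and $C>0$ such that

$$
\nabla^2F_\kappa\ge\sigma\quad\text{on }\mathbb B=\{\|y\|<R\},\qquad\text{for }|g|,|\vec p|<C .\tag{IV.1}
$$

We have $\nabla F_0(0)=0$, and $L$ is invertible. After decreasing $C$, the implicit function theorem gives a smooth family $y_\kappa\in\mathbb B$ with $y_0=0$ and $\nabla F_\kappa(y_\kappa)=0$. By (IV.1), $y_\kappa$ is the unique minimizer of $F_\kappa$ on $\mathbb B$.

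*Symmetries.* The functional (I.2) is invariant under complex conjugation of the triple, because $\vec G$ and $\vec k$ are real. By Proposition II.1(d), both $\mathbb B$ and $F_\kappa$ are invariant under

$$
(f,\alpha,b)\mapsto(f,\alpha,-b)\qquad\text{and}\qquad(f,\alpha,b)\mapsto(\bar f,\bar\alpha,\bar b).
$$

The unique minimizer is fixed by both maps. Thus $y_\kappa=(f_\kappa,\alpha_\kappa,0)$ with $f_\kappa$ and $\alpha_\kappa$ real. By Proposition II.1, the triple

$$
x_\kappa=\big(f_\kappa,\hat\gamma(\alpha_\kappa,0),\alpha_\kappa\big)
$$

is admissible, real, pure and smooth in $\kappa$.

*Global minimality.* Decrease $C$ so that $2F_\kappa(0)<\sigma R^2$. Let $x=(f,\gamma,\alpha)$ be any admissible triple with $\mathcal E_\kappa(x)\le\mathcal E_\kappa(x_\kappa)$. Since $\mathcal E_\kappa(x_\kappa)\le F_\kappa(0)$, Proposition III.1 gives

$$
\|f\|^2+2\,\mathrm{Tr}\,\gamma<R^2 .
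$$

By Proposition II.1(b), $x$ comes from a point $y\in\mathbb B$. Then $F_\kappa(y)\le F_\kappa(y_\kappa)$, so $y=y_\kappa$ and $x=x_\kappa$. ∎

## V. Asymptotics for Small Coupling and Momentum

*Proof of Theorem I.1, parts 2 and 3.* By (IV.1),

$$
\sigma\|y_\kappa\|^2\le\langle\nabla F_\kappa(y_\kappa)-\nabla F_\kappa(0),y_\kappa\rangle=-\langle\ell_\kappa,y_\kappa\rangle .
$$

Since $\ell_\kappa=\mathcal O(|\kappa|^2)$, we get $y_\kappa=\mathcal O(|\kappa|^2)$. Smoothness gives $\nabla^2F_\kappa(y)=L+\mathcal O(|\kappa|+\|y\|)$. Hence

$$
0=\nabla F_\kappa(y_\kappa)=\ell_\kappa+Ly_\kappa+\mathcal O(|\kappa|^3).
$$

Thus $y_\kappa=-L^{-1}\ell_\kappa+\mathcal O(|\kappa|^3)$, which is the expansion in part 2.

Inserting this into (III.1) gives

$$
E_{BHF}=F_\kappa(0)-\tfrac12\langle\ell_\kappa,L^{-1}\ell_\kappa\rangle+\mathcal O(|\kappa|^5).
$$

The $f$-component contributes to $\frac12\langle\ell_\kappa,L^{-1}\ell_\kappa\rangle$ the term

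$$
(\vec p\cdot\vec G)^*\omega^{-1}(\vec p\cdot\vec G)
=g^2|\vec p|^2\int_{S^2}\sin^2\!\vartheta\,d\Omega\int_\sigma^\Lambda\frac{dt}{1+t/2}
=g^2|\vec p|^2\,\frac{8\pi}3\cdot2\ln\frac{\Lambda+2}{\sigma+2},\tag{V.1}
$$

where $\vartheta$ is the angle between $\vec k$ and $\vec p$. The $\alpha$-component contributes $g^4C_{4,0}$, with

$$
C_{4,0}=\frac12\sum_{\tau,\tau'}\iint_{S_{\sigma,\Lambda}^2}\frac{\big(\vec\varepsilon_\tau(\vec k)\cdot\vec\varepsilon_{\tau'}(\vec k')\big)^2}{|\vec k|\,|\vec k'|\,s(\vec k,\vec k')}\,d^3k\,d^3k' .
$$

The numerators sum to $1+\cos^2\angle(\vec k,\vec k')$, so $C_{4,0}>0$. ∎

## VI. Lagrange Equations

*Proof of Theorem I.1, part 4.* At the minimizer, $f,\vec\phi,\gamma,\alpha$ are real and $\alpha=\alpha^*$. Differentiating (I.2) there, in a direction $(\dot f,\dot\gamma,\dot\alpha)$, gives

$$
\begin{aligned}
\dot{\mathcal E}={}&2\,\mathrm{Re}\,\dot f^*\Big(Mf+\big(\vec k(\gamma+\tfrac12)-\vec u\big)\cdot\vec G+\vec k\cdot\alpha\vec\phi\Big)\\
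&+\mathrm{Tr}\big[(M+\vec\phi\cdot\vec\phi^*)\dot\gamma\big]+\mathrm{Re}\,\mathrm{Tr}\big[\dot\alpha^*(\vec k\cdot\alpha\vec k+\vec\phi\cdot\vec\phi^*)\big].
\end{aligned}
$$

The variable $f$ is unconstrained, so (I.4) holds.

Let $N=\frac12+\gamma\ge\frac12$. Integrating the $t$-derivative of the integrand that defines $\lambda$ gives

$$
N\lambda+\lambda N=M+\vec\phi\cdot\vec\phi^* .
$$

For real $\beta\in\mathcal L^2_s$, consider the admissible curve $(f,\gamma_t,\alpha+t\beta)$ with $\gamma_t=\hat\gamma(\alpha+t\beta,0)$. By Proposition II.1(e), $\gamma_t+\gamma_t^2=(\alpha+t\beta)^2$. At $t=0$ this gives $N\dot\gamma+\dot\gamma N=\alpha\beta+\beta\alpha$, and therefore

$$
\mathrm{Tr}\big[(M+\vec\phi\cdot\vec\phi^*)\dot\gamma\big]=\mathrm{Tr}[\lambda(N\dot\gamma+\dot\gamma N)]=\mathrm{Tr}[\beta(\lambda\alpha+\alpha\lambda)].
$$

The energy is minimal at $t=0$, so

$$
\mathrm{Tr}\big[\beta\,(\vec k\cdot\alpha\vec k+\lambda\alpha+\alpha\lambda+\vec\phi\cdot\vec\phi^*)\big]=0 .
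$$

The operator in parentheses is itself a real element of $\mathcal L^2_s$. Taking it as $\beta$ proves (I.5). This completes the proof of Theorem I.1. ∎

## VII. Pure States and Coherent States at Arbitrary Coupling

In this section $0\le\sigma<\Lambda<\infty$ and $g\in\mathbb R$ are arbitrary.

### VII.1 From Quasifree States to Pure States

**Theorem VII.1.** *For every $\vec p$, the infimum of the energy over pure quasifree states equals $E_{BHF}$.*

As in [1, 2], we write a quasifree state as an average of pure ones. In finite dimensions this decomposition is well known [8]. We obtain it without diagonalization, using the operator geometric mean as in [6].

*Proof.* View $\mathcal Z$ as a real Hilbert space with $\langle z,z'\rangle=\mathrm{Re}(z^*z')$. Let $J$ be multiplication by $i$, and let ${}^t$ denote the real adjoint. For an admissible triple, put $\hat\alpha z=\alpha\bar z$ and $V=1+2\gamma+2\hat\alpha$. The corresponding state $\rho$ is determined by

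$$
\mathrm{Tr}\big[\rho\,e^{i(a^*(z)+a(z))}\big]=e^{2i\langle z,f\rangle-\frac12\langle z,Vz\rangle}.\tag{VII.1}
$$

The quadratic form of $\Gamma$ at the general vector $(z+iz',\bar z+i\bar z')$ is

$$
\langle z,Vz\rangle+\langle z',Vz'\rangle-2\langle z,Jz'\rangle .
$$

If it is nonnegative, then $V\ge0$, and $z=Jz'/\|V\|$ shows that $V$ is invertible. Minimizing over $z$, we see that $\Gamma\ge0$ is equivalent to: $V$ is positive and invertible, and $V\ge V':=J^tV^{-1}J$.

Thus $T=V^{-1/2}JV^{-1/2}$ is an invertible antisymmetric contraction. Define $V_0=V^{1/2}|T|V^{1/2}$. Since $|T|^2\le|T|\le1$ and $T$ commutes with $|T|$,

$$
V'\le V_0\le V,\qquad J^tV_0^{-1}J=V_0 .
$$

Moreover,

$$
VJ^tVJ-1=4\gamma+4(\gamma+\hat\alpha)(\gamma-\hat\alpha)\tag{VII.2}
$$

is trace class. Hence so are $V-V'=(VJ^tVJ-1)V'$ and $D=V-V_0\ge0$.

Split $V_0=1+2\gamma_0+2\hat\alpha_0$ into its linear and antilinear parts. Then $\gamma_0\in\mathcal L^1$ and $\alpha_0\in\mathcal L^2_s$, and the criterion above gives $\Gamma[\gamma_0,\alpha_0]\ge0$. For $V_0$ the left side of (VII.2) vanishes. Its linear part gives $\gamma_0+\gamma_0^2=\alpha_0\alpha_0^*$, so every triple $(f+\xi,\gamma_0,\alpha_0)$ defines a pure state $\rho_\xi$.

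Let $\xi$ be a centered Gaussian vector in $\mathcal Z$ with covariance $D/4$. By (VII.1), $\rho=\mathbb E\,\rho_\xi$. Since $H_{g,\vec p}\ge0$, monotone convergence gives $\mathrm{Tr}[H_{g,\vec p}\,\rho]=\mathbb E\,\mathrm{Tr}[H_{g,\vec p}\,\rho_\xi]$. This is at least the infimum over pure quasifree states. ∎

### VII.2 Minimization over Coherent States

For $\gamma=\alpha=0$, the energy is

$$
\mathcal E(f)=\tfrac12\|\vec G\|^2+\tfrac12|\vec U(f)|^2+f^*\omega f,\qquad \vec U(f)=\vec p-f^*\vec kf-2\,\mathrm{Re}(f^*\vec G).
$$

Since $|\vec k|\le\omega$ and $\omega^{-1/2}\vec G\in\mathcal Z^3$, it is continuous on $\tilde{\mathcal Z}=L^2(\omega\,dk)$. The space $\mathcal Z$ is dense in $\tilde{\mathcal Z}$, so the two infima agree. For $\sigma>0$ the two spaces coincide.

For $|\vec u|<1$, put $\omega_{\vec u}=\omega-\vec k\cdot\vec u\ge(1-|\vec u|)\,\omega$ and $f_{\vec u}=\omega_{\vec u}^{-1}\vec u\cdot\vec G\in\tilde{\mathcal Z}$. The following was proved in [1] for $|\vec p|\le\frac13$ and small $g^2\ln(\Lambda+2)$.

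**Theorem VII.2.** *For $|\vec p|<1$, the functional $\mathcal E$ has a unique minimizer in $\tilde{\mathcal Z}$. It equals $f_{\vec u}$, where $\vec u=\vec U(f_{\vec u})$ and $|\vec u|\le|\vec p|$. For fixed $g,\sigma,\Lambda$,*

$$
\min\mathcal E=\mathcal E(0)-(\vec p\cdot\vec G)^*\big(\omega+2\vec G\cdot\vec G^*\big)^{-1}(\vec p\cdot\vec G)+\mathcal O(|\vec p|^3).
$$

*Proof.* Let $h(\vec u)=\vec u\cdot\vec p-\frac12|\vec u|^2-f_{\vec u}^*\omega_{\vec u}f_{\vec u}$. Completing two squares gives

$$
\mathcal E(f)=\tfrac12\|\vec G\|^2+h(\vec u)+\tfrac12|\vec U(f)-\vec u|^2+(f-f_{\vec u})^*\omega_{\vec u}(f-f_{\vec u}).\tag{VII.3}
$$

By dominated convergence, $h$ is smooth for $|\vec u|<1$, and

$$
\nabla h=\vec U(f_{\vec u})-\vec u,\qquad \vec u\cdot\nabla h=\vec u\cdot\vec p-|\vec u|^2-f_{\vec u}^*(\omega+\omega_{\vec u})f_{\vec u}.
$$

The last expression is negative when $|\vec u|>|\vec p|$. So the maximum of $h$ on a closed ball of radius strictly between $|\vec p|$ and $1$ is attained at a critical point $\vec u$ with $|\vec u|\le|\vec p|$. For this $\vec u$, both squares in (VII.3) vanish at $f=f_{\vec u}$, and the second vanishes nowhere else. Thus $f_{\vec u}$ is the unique minimizer.

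Let $Q=\omega^{-1/2}\vec G$, regarded as a map $\mathbb C^3\to\mathcal Z$, and let $B=Q^*Q$. Then

$$
h(\vec u)=\vec u\cdot\vec p-\tfrac12\vec u\cdot(1+2B)\vec u+\mathcal O(|\vec u|^3).
$$

The critical point is $(1+2B)^{-1}\vec p+\mathcal O(|\vec p|^2)$, and the critical value is

$$
\tfrac12|\vec p|^2-\vec p\cdot B(1+2B)^{-1}\vec p+\mathcal O(|\vec p|^3).
$$

The identity $B(1+2B)^{-1}=Q^*(1+2QQ^*)^{-1}Q$ turns this into the stated formula. ∎
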